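\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ss}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\bG}{\mathbf G}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\pd}{\partial}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

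\title{Finite quotients of trisections of 4--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trisection of a closed 4--manifold is determined by a surface group together with three normal subgroups. We prove that the profinite completion of this triple cannot detect smooth structures: if two trisections of homeomorphic orientable 4--manifolds have the same parameters, then their completions are isomorphic, without any stabilization. For simply-connected manifolds we classify the completions. The only invariants are the parameters, the parity of the intersection form, and the signature modulo eight up to sign. Thus every trisection of a homotopy 4--sphere is profinitely standard, as are the efficient exotic trisections of complex hypersurfaces of odd degree. We also prove a version for doubly-pointed trisection diagrams of 2--knots, and we close with a conjectural extension to homotopy equivalent manifolds.
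\end{abstract}

\maketitle

\section{Introduction}

A Heegaard splitting of a 3--manifold can be recorded as a surface group with two normal subgroups, the kernels of the maps to the two handlebodies. Much of this record survives in finite quotients. For instance, the finite quotients of the fundamental group determine a closed hyperbolic 3--manifold up to finitely many possibilities~\cite{Liu}.

In dimension four there are three handlebodies. Gay and Kirby showed that every closed, oriented, smooth 4--manifold has a trisection~\cite{GK}. Abrams, Gay, and Kirby showed that a trisection is determined by the group $\pi$ of its central surface together with the kernels $N_1,N_2,N_3$ of the maps to its handlebodies~\cite{AGK}. Meier and Zupan extended trisections to knotted surfaces and described trisections of exotic 4--manifolds with the least possible genus~\cite{MZ}; see also~\cite{BS,LCM}. Every exotic smooth structure is therefore encoded in three normal subgroups of a surface group, and one would like to extract it.

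The most direct tool is to count homomorphisms from $\pi$ to a finite group that carry the $N_i$ into prescribed normal subgroups. These counts can be computed from a diagram. They involve more than the fundamental group, and they are not constant even on simply-connected manifolds of a given trisection type. We call two trisections \emph{profinitely equivalent} if some isomorphism between the profinite completions of their surface groups matches the closures of the three kernels. This happens exactly when all of the counts agree. Our first result is that no such count detects an exotic structure.

\begin{theorem}\label{main1}
Let $X$ and $X'$ be closed, orientable, smooth 4--manifolds that are homeomorphic, or more generally stably diffeomorphic. Then every $(g;k_1,k_2,k_3)$--trisection of $X$ is profinitely equivalent to every $(g;k_1,k_2,k_3)$--trisection of $X'$.
\end{theorem}

There is no hypothesis on the fundamental group. Neither the manifolds nor the trisections are stabilized in the conclusion, so the theorem has content even when $X=X'$. In the simply-connected case we determine exactly what finite quotients remember.

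\begin{theorem}\label{main2}
Let $\Tt$ and $\Tt'$ be $(g;k_1,k_2,k_3)$--trisections of closed, simply-connected, oriented 4--manifolds $X$ and $X'$. Then $\Tt$ and $\Tt'$ are profinitely equivalent if and only if the intersection forms of $X$ and $X'$ have the same parity and $\sigma(X)\equiv\pm\sigma(X') \pmod 8$.
\end{theorem}

In particular, the trisections of simply-connected manifolds with given parameters fall into at most four classes. The smooth Poincar\'e conjecture is equivalent to a statement about group trisections~\cite{AGK}, and the following is a profinite form of that statement, with the stabilizations removed.

\begin{corollary}\label{spheres}
Every trisection of a homotopy 4--sphere is profinitely equivalent to a connected sum of genus one trisections of $S^4$.
\end{corollary}

By~\cite{MZ}, every 2--knot can be put in 1--bridge position, and so it has a doubly-pointed trisection diagram. Our method applies to these as well. (The definitions appear in Section~\ref{sec:prelim}.)

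\begin{theorem}\label{main3}
If the 2--knots $(X,\Kk)$ and $(X',\Kk')$ are stably diffeomorphic, then any 1--bridge trisections of them with the same parameters are profinitely equivalent.
\end{theorem}

Several earlier results are related. Lambert-Cole showed that, for manifolds built without 1-- and 3--handles, an isomorphism of intersection forms lets one pass between suitable trisections by regluing with an element of the Johnson kernel~\cite{LC}. This concerns one nilpotent quotient of $\pi$. Corollary~\ref{spheres} is analogous to the finitary Andrews--Curtis theorem of Borovik, Lubotzky, and Myasnikov~\cite{BLM}. Reutter proved that semisimple 4--dimensional field theories cannot detect exotic structures by showing that $S^2\times S^2$ acts invertibly~\cite{Reutter}, and we borrow that strategy. Our counts are not presented as a field theory, and they change under stabilization. The main work is to show that, for every finite target, both stabilization and connected sum with $S^2\times S^2$ can be cancelled. We do this by reducing the count for a $(g,0)$--trisection to Gauss sums of its intersection form.

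These theorems mark a limit on one method. They do not decide whether any particular manifold or trisection is standard. They also say nothing about Floer-theoretic invariants or about arbitrary finite quotients of the mapping class group.

Section~\ref{sec:prelim} collects definitions and the results we quote. Section~\ref{sec:exs} gives examples, and Section~\ref{sec:proofs} contains the proofs. In Section~\ref{sec:beyond} we discuss the following strengthening of Theorem~\ref{main1}, which we have not proved.

\begin{conjecture}\label{conj}
Trisections of homotopy equivalent closed, orientable 4--manifolds are profinitely equivalent whenever they have the same parameters.
\end{conjecture}

\section{Preliminaries}\label{sec:prelim}

All 4--manifolds are smooth, closed, connected, and oriented. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$.

A \emph{$(g;k_1,k_2,k_3)$--trisection} $\Tt$ of $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ with the following properties: $X_i\cong\natural^{k_i}(S^1\times B^3)$; each $H_i=X_j\cap X_k$, for $\{i,j,k\}=\{1,2,3\}$, is a handlebody; and $\Sigma=X_1\cap X_2\cap X_3$ is a closed surface of genus $g$. We call $g,k_1,k_2,k_3$ the \emph{parameters}, and we say \emph{$(g,0)$--trisection} when every $k_i$ is zero. We have $\chi(X)=2+g-k_1-k_2-k_3$. The orientation of $X$ and the order of the sectors orient $\Sigma$. There are three genus one trisections of $S^4$, and we call any connected sum of copies of them a \emph{standard trisection of $S^4$}. Let $\Hh$ denote the usual $(2,0)$--trisection of $S^2\times S^2$.

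A 2--knot $\Kk\subset X$ is in \emph{1--bridge position} if it meets each $X_i$ in one trivial disk and each $H_i$ in one trivial arc $\tau_i$. It then meets $\Sigma$ in two points $z$ and $w$, and we call the decomposition a \emph{1--bridge trisection}.

Two 4--manifolds are \emph{stably diffeomorphic} if, for some $n$, their connected sums with $n$ copies of $S^2\times S^2$ are diffeomorphic. We use the same term for pairs $(X,\Kk)$, with the sums taken away from the knots. Profinite equivalence does not involve orientations, so we always orient the manifolds to make the diffeomorphism orientation-preserving.

We rely on the following known results.

\begin{theorem}\label{known}\
\begin{enumerate}
\item \textup{(Gay--Kirby \cite{GK})} If $\Tt$ and $\Tt'$ are trisections of $X$ with the same parameters, there is a standard trisection $\Uu$ of $S^4$ such that $\Tt\#\Uu$ and $\Tt'\#\Uu$ are related by a diffeomorphism preserving the orientation and the order of the sectors.
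\item \textup{(Gay--Meier \cite{GM})} The same holds for 1--bridge trisections of a 2--knot $(X,\Kk)$.
\item \textup{(Wall \cite{Wall}, Gompf \cite{Gompf})} Simply-connected 4--manifolds with isomorphic intersection forms are stably diffeomorphic. So are any two homeomorphic orientable 4--manifolds.
\item \textup{(Feller--Klug--Schirmer--Zemke \cite{FKSZ})} Let $X$ be simply-connected, and let $L_i$ be the kernel of $H_1(\Sigma)\to H_1(H_i)$. Then
\[H_2(X)\cong\frac{L_3\cap(L_1+L_2)}{(L_3\cap L_1)+(L_3\cap L_2)}.\]
Up to a sign fixed by conventions, the intersection form is $(y,y')\mapsto\langle y_2,y'\rangle$, where $y=y_1+y_2$ with $y_i\in L_i$, and $\langle\ ,\ \rangle$ is the intersection pairing on $\Sigma$.
\end{enumerate}
\end{theorem}

A \emph{triple} $\bG=(G;N_1,N_2,N_3)$ is a group with three normal subgroups. A \emph{morphism} from $\bG$ to a triple $\bQ=(Q;A_1,A_2,A_3)$ is a homomorphism $\rho\colon G\to Q$ with $\rho(N_i)\subset A_i$ for each $i$. We write $\hom(\bG,\bQ)$ for the number of morphisms. A \emph{marked triple} also carries two conjugacy classes, and morphisms are required to send each into the corresponding class.

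The triple $\bG(\Tt)$ of a trisection consists of $\pi=\pi_1(\Sigma)$ and the kernels $N_i$ of $\pi\to\pi_1(H_i)$. For a 1--bridge trisection we take $\pi=\pi_1(\Sigma\setminus\{z,w\})$ and the kernels of $\pi\to\pi_1(H_i\setminus\tau_i)$. This triple is marked by the classes of the loops around $z$ and $w$.

\begin{definition}
Trisections $\Tt$ and $\Tt'$ are \emph{profinitely equivalent} if there is an isomorphism of profinite completions $\widehat\pi\to\widehat\pi'$ carrying the closure of $N_i$ onto the closure of $N_i'$ for each $i$. For 1--bridge trisections, we also require it to match the two marked conjugacy classes, in some order.
\end{definition}

Equivalently, the cubes of groups defined in~\cite{AGK} become isomorphic after profinite completion. The next lemma combines the counting argument of Lov\'asz~\cite{Lovasz} with the usual compactness argument~\cite{DFPR}.

\begin{lemma}\label{count}
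Let $\bG$ and $\bG'$ be triples, or marked triples, whose underlying groups are isomorphic and finitely generated. Their profinite completions are isomorphic, as (marked) triples, if and only if $\hom(\bG,\bQ)=\hom(\bG',\bQ)$ for every finite (marked) triple $\bQ$.
\end{lemma}

\begin{proof}
Morphisms to $\bQ$ extend uniquely to the completion, which gives one direction.

For the other, define the image of a morphism $\rho$ to be the triple $(\rho(G);\rho(N_1),\rho(N_2),\rho(N_3))$, with the induced marking. Call $\rho$ \emph{onto} if its image is $\bQ$. Sort the morphisms by their images and induct on $|Q|+\sum|A_i|$. This shows that $\bG$ and $\bG'$ have the same number of morphisms onto each finite $\bQ$.

Let $G_n$ be the quotient of $G$ by the intersection of its normal subgroups of index at most $n$. This is a finite group; let $\bG_n$ be the image of $\bG$ in it, and define $\bG'_n$ likewise. Since $\bG'$ maps onto $\bG_n'$, so does $\bG$. The group $G'_n$ embeds in a product of groups of order at most $n$, so this morphism factors through $\bG_n$. As $|G_n|=|G'_n|$, we obtain an isomorphism $\bG_n\to\bG'_n$. The sets of such isomorphisms form an inverse system of nonempty finite sets. Any point of the inverse limit is an isomorphism of the completions.
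\end{proof}

\section{Examples}\label{sec:exs}

We illustrate the theorems before proving them.

\subsection{What a finite quotient can see}\

Let $Q$ be the Heisenberg group of order $p^3$, and let $A_1,A_2,A_3$ be the preimages of the lines spanned by $(1,0)$, $(0,1)$, and $(1,-1)$ in $Q^{\ab}=(\Z/p)^2$. For a $(g,0)$--trisection of $X$, the morphisms to $Q^{\ab}$ correspond to classes $x\in H^2(X;\Z/p)$. Such a morphism lifts to $Q$ exactly when $x^2=0$, and it then has $p^{2g}$ lifts. (This is the simplest case of the computation in Proposition~\ref{gauss}.) For $p=3$, the genus two trisections of $\CP^2\#\CP^2$ and $\CP^2\#\overline{\CP}^2$ have $81$ and $405$ morphisms, respectively. Theorem~\ref{main2} says that, for simply-connected manifolds, the intersection form is all that any finite target can see.

\subsection{Efficient exotic trisections}\

The hypersurface $S_d\subset\CP^3$ of degree $d$ has a $(g,0)$--trisection with $g=d^3-4d^2+6d-2$. This was announced in~\cite{MZ} and proved in~\cite{LCM}. For odd $d\ge5$, the manifold $S_d$ is homeomorphic but not diffeomorphic to a connected sum $Z_d$ of copies of $\pm\CP^2$~\cite{Don}. By Theorem~\ref{main1}, its trisection is profinitely equivalent to a connected sum of $g$ genus one trisections. For $d=4$, Theorem~\ref{main2} shows that every $(22,0)$--trisection of the K3 surface is profinitely equivalent to the sum of eleven copies of $\Hh$. Here the two manifolds do not even have the same signature.

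Baykur and Saeki found infinite families of homeomorphic, pairwise non-diffeomorphic 4--manifolds having trisections with fixed parameters~\cite{BS}. Hence a single profinite equivalence class can contain infinitely many pairwise non-isomorphic group trisections of the trivial group. Likewise, the non-diffeomorphic trisections of a fixed manifold that Islambouli distinguished by Nielsen classes~\cite{Isl} are profinitely equivalent.

\subsection{Exotic 2--knots}\

For odd $d\geq5$, the manifolds $S_d\#\CP^2$ and $Z_d\#\CP^2$ are diffeomorphic~\cite{MM}. The lines in the two $\CP^2$ summands are inequivalent 2--knots in this manifold, since blowing them down yields $S_d$ and $Z_d$. The two pairs are stably diffeomorphic by Wall's theorem. Theorem~\ref{main3} therefore applies to any 1--bridge trisections of these knots with equal parameters. Examples are obtained by adding the genus one doubly-pointed diagram of $(\CP^2,\CP^1)$ from~\cite{MZ} to the diagrams above.

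\section{Proofs}\label{sec:proofs}

We first refine the number of morphisms to an element of a group algebra that is multiplicative under connected sum. We then express the eigenvalues of this element as twisted counts, and we evaluate these for $(g,0)$--trisections. The theorems follow by cancellation.

\subsection{A multiplicative refinement}\

Fix a finite triple $\bQ=(Q;A_1,A_2,A_3)$ and put $A=A_1\cap A_2\cap A_3$. Given a trisection $\Tt$, remove an open disk from $\Sigma$. Let $\pi^\circ$ be the fundamental group of what remains, based on the boundary, and let $\pd\in\pi^\circ$ be the oriented boundary loop. Let $N_i^\circ$ be the preimage of $N_i$ in $\pi^\circ$, so that $\pd\in N_i^\circ$. Define
\[f_\Tt=\sum_{\rho}\rho(\pd)\ \in\ \C[A],\]
where the sum is over all $\rho\colon\pi^\circ\to Q$ with $\rho(N_i^\circ)\subset A_i$ for each $i$. The same formula defines $f_\Tt$ for a 1--bridge trisection and a marked $\bQ$. In that case the disk avoids $z$ and $w$, and $\rho$ must respect the markings. The element $f_\Tt$ depends only on the oriented diffeomorphism type of $\Tt$.

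\begin{lemma}\label{mult}
The element $f_\Tt$ is central in $\C[A]$, and the coefficient of the identity in $f_\Tt$ is $\hom(\bG(\Tt),\bQ)$. If $\Uu$ is a trisection without a knot, then $f_{\Tt\#\Uu}=f_\Tt f_\Uu$.
\end{lemma}

\begin{proof}
Conjugation by $A$ permutes the homomorphisms in the sum, and those with $\rho(\pd)=1$ are the ones that descend to $\pi$. The group $\pi^\circ$ of $\Tt\#\Uu$ is the free product of the groups of the summands, and its boundary loop is the product of theirs. Its $i$th subgroup is normally generated by the $i$th subgroups of the summands.
\end{proof}

\subsection{Twisted counts}\

Let $\Ss$ be the group of unit complex numbers. A \emph{twisted triple} is a triple $(E;B_1,B_2,B_3)$ in which $\Ss$ is a central subgroup of finite index in $E$ and $B_1\cap B_2\cap B_3=\Ss$.

Let $\Tt$ be a trisection without a knot. Call a homomorphism $\rho\colon\pi\to E/\Ss$ \emph{admissible} if $\rho(N_i)\subset B_i/\Ss$ for each $i$. Lift $\rho$ to a homomorphism from the free group $\pi^\circ$ to $E$, and let $\omega(\rho)\in\Ss$ be the image of $\pd$. This is independent of the lift, because $\pd$ is a product of commutators. Set
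\[Z(\Tt)=\sum_{\rho\text{ admissible}}\omega(\rho).\]
By a \emph{standard basis} of $\pi^\circ$ we mean a free basis $a_1,b_1,\dots,a_g,b_g$ with $\pd=\prod_j[a_j,b_j]$.

The next lemma is a form of the Frobenius--Mednykh formula for lifting surface group homomorphisms; compare Turaev~\cite{Turaev}. We include a proof.

\begin{lemma}\label{clifford}
Let $r\colon A\to U(V)$ be an irreducible representation of dimension $d$. There is a twisted triple such that, for every $g$ and every trisection $\Tt$ of genus $g$,
\[r(f_\Tt)=(|A|/d)^{2g}\;\overline{Z(\Tt)}\cdot\mathrm{Id}.\]
\end{lemma}

\begin{proof}
Let $e\in\C[A]$ be the central idempotent of $r$, and let $Q_r$ be its stabilizer under conjugation by $Q$. Put
\[\widetilde E=\{(q,U)\in Q_r\times U(V)\ :\ Ur(u)U^{-1}=r(quq^{-1})\text{ for all }u\in A\}.\]
By Schur's lemma, this is a central extension of $Q_r$ by $\Ss$. The pairs $(u,r(u))$ with $u\in A$ form a normal subgroup. Let $E$ be the quotient, so that $E/\Ss=Q_r/A$, and let $B_i$ be the preimage in $E$ of $(A_i\cap Q_r)/A$. This is a twisted triple.

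The homomorphisms in the sum defining $f_\Tt$ are exactly the lifts to $\pi^\circ\to Q$ of those $\bar\rho\colon\pi\to Q/A$ with $\bar\rho(N_i)\subset A_i/A$ for each $i$. Fix such a $\bar\rho$ and a standard basis, and choose lifts $x_j,y_j\in Q$ of $\bar\rho(a_j),\bar\rho(b_j)$. The contribution of $\bar\rho$ to $f_\Tt$ is
\[\prod_j C(x_j,y_j),\qquad\text{where}\qquad C(x,y)=\sum_{u,v\in A}[ux,vy].\]
Each $C(x,y)$ commutes with $A$, and hence with $e$.

We claim that $eC(x,y)=0$ unless $x,y\in Q_r$. Suppose that $Y\in\C[Q]$ commutes with $A$ and is supported on a coset $Aq$, and let $e'$ be a primitive central idempotent of $\C[A]$. Then $e'Y=e'Ye'=e'(qe'q^{-1})Y$, which is zero unless $q$ fixes $e'$. We apply this observation to the two expressions
\[[ux,vy]=u(xvyx^{-1})u^{-1}\cdot y^{-1}v^{-1}=ux\cdot v(yx^{-1}u^{-1}y^{-1})v^{-1}.\]
Suppose $eC(x,y)\neq0$. Summing the first expression over $u$ shows that $s=xyx^{-1}$ lies in $Q_r$. Summing the second over $v$ shows that $yx^{-1}y^{-1}$ fixes $x^{-1}ex$; that is, $sx^{-1}s^{-1}\in Q_r$. Hence $x\in Q_r$, and then $y\in Q_r$. This proves the claim, so only admissible $\bar\rho$ contribute to $r(f_\Tt)$.

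Now let $\bar\rho$ be admissible, and choose $(x_j,U_j),(y_j,W_j)\in\widetilde E$. Let $\rho$ be the lift sending $a_j$ to $u_jx_j$ and $b_j$ to $v_jy_j$. The pairs $(u_jx_j,r(u_j)U_j)$ and $(v_jy_j,r(v_j)W_j)$ lie in $\widetilde E$, and the product of their commutators maps to $\omega(\bar\rho)$ in $E$. Therefore
\[\prod_j\,[r(u_j)U_j,\;r(v_j)W_j]=\omega(\bar\rho)\,r(\rho(\pd)).\]
For any unitary $U$ and $W$, the Schur orthogonality relations give
\[\sum_{u,v\in A}[r(u)U,\,r(v)W]=\frac{|A|}{d}\sum_{v\in A}\tr(r(v)W)\,W^{-1}r(v)^{-1}=\Big(\frac{|A|}{d}\Big)^2\mathrm{Id}.\]
Summing over all $u_j$ and $v_j$, we find that $\bar\rho$ contributes $(|A|/d)^{2g}\,\overline{\omega(\bar\rho)}\cdot\mathrm{Id}$.
\end{proof}

In a twisted triple we have $[B_1\cap B_2,B_3]\subset\Ss$. Thus the commutator defines a bicharacter $(B_1\cap B_2)/\Ss\times B_3/\Ss\to\Ss$, and similarly for the other orderings of the indices. We will twice use the fact that the sum of a bicharacter over a product of two finite groups is a positive integer. Indeed, the sum over the first variable is either zero or the order of the first group, and it is nonzero when the second variable is the identity.

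\begin{lemma}\label{stab}
If $\Uu$ is a genus one trisection of $S^4$, then $Z(\Uu)>0$ for every twisted triple.
\end{lemma}

\begin{proof}
After permuting the indices, there is a standard basis $a,b$ such that $a$ generates $N_1=N_2$ and $b$ generates $N_3$. Then $Z(\Uu)$ is the sum of the bicharacter above.
\end{proof}

\begin{lemma}\label{shrink}
Let $\{i,j,k\}=\{1,2,3\}$. Replacing $B_k$ by the centralizer of $B_i\cap B_j$ in $B_k$ does not change $Z(\Tt)$, for any $\Tt$.
\end{lemma}

\begin{proof}
Take $k=3$. Put $K=B_1\cap B_2$, and let $B_3'$ be its centralizer in $B_3$. This is a normal subgroup of $E$ containing $\Ss$. Choose a standard basis such that $a_1,\dots,a_g$ normally generate $N_3$.

Given an admissible $\rho$ and $(\kappa_1,\dots,\kappa_g)\in(K/\Ss)^g$, replace each $\rho(b_l)$ by $\rho(b_l)\kappa_l$ and leave each $\rho(a_l)$ unchanged. For $x\in B_3$, $y\in E$, and $\kappa\in K$, the element $[x,\kappa]$ is central, so
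\[[x,y\kappa]=[x,y]\,[x,\kappa].\]
Hence the new assignment is again a homomorphism $\pi\to E/\Ss$. It is admissible, since it agrees with $\rho$ modulo $K$ and on the $a_l$. This defines a free action of $(K/\Ss)^g$ on the admissible homomorphisms, and the action multiplies $\omega(\rho)$ by the character $\prod_l[\rho(a_l),\kappa_l]$. The sum of $\omega$ over an orbit vanishes unless this character is trivial. It is trivial exactly when every $\rho(a_l)$ lies in $B_3'/\Ss$, that is, when $\rho(N_3)\subset B_3'/\Ss$.
\end{proof}

\subsection{Gauss sums}\

We need two standard constructions. For an abelian group $C$, Whitehead's group $\Gamma(C)$ is the target of the universal quadratic map $\gamma\colon C\to\Gamma(C)$. The expression $\gamma(x+y)-\gamma(x)-\gamma(y)$ is bilinear in $x$ and $y$, and it equals $2\gamma(x)$ when $x=y$. In particular, $\Gamma(C)$ is annihilated by $2|C|$ when $C$ is finite. The map $\gamma(x)\mapsto x\otimes x$ identifies $\Gamma(\Z^g)$ with the symmetric tensors in $\Z^g\otimes\Z^g$, that is, with the symmetric integer matrices.

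The \emph{nonabelian tensor square} $P\otimes P$ of a group $P$ is generated by symbols $u\otimes v$, subject to
\[uu'\otimes v=({}^uu'\otimes{}^uv)(u\otimes v),\qquad u\otimes vv'=(u\otimes v)({}^vu\otimes{}^vv').\]
Brown and Loday~\cite{BL} proved that $\gamma(\bar u)\mapsto u\otimes u$ defines a natural homomorphism $\psi\colon\Gamma(P^{\ab})\to P\otimes P$, and that there is an exact sequence
\begin{equation}\label{BL}
\Gamma(P^{\ab})\xrightarrow{\ \psi\ }J(P)\longrightarrow H_2(P)\longrightarrow0.
\end{equation}
Here $J(P)$ is the kernel of the homomorphism $P\otimes P\to P$ given by $u\otimes v\mapsto[u,v]$.

\begin{proposition}\label{gauss}
For each twisted triple there are an integer $c>0$, a finite abelian group $C$, and a homomorphism $\lambda\colon\Gamma(C)\to\Ss$ with the following property. If $\Tt$ is a $(g,0)$--trisection of $X$ and $t\in\Gamma(\Z^g)$ is a matrix for the intersection form of $X$, then
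\[Z(\Tt)=c^g\sum_{x\in\Hom(\Z^g,C)}\lambda\big(\Gamma(x)(t)\big).\]
\end{proposition}

\begin{proof}
For a $(g,0)$--trisection, any two of the handlebodies form a Heegaard splitting of $S^3$, so $\pi=N_iN_j$ for $i\neq j$. Every admissible homomorphism therefore has image in $B_iB_j/\Ss$. So we may replace $E$ by $B_iB_j$, and the third subgroup by its intersection with $B_iB_j$, without changing $Z(\Tt)$. We may also apply Lemma~\ref{shrink}. Neither operation depends on $\Tt$, and each one either does nothing or shrinks one of the finite groups $E/\Ss$ and $B_k/\Ss$. After finitely many steps we may assume that
\[E=B_1B_3=B_2B_3,\qquad [B_1\cap B_3,B_2]=1,\qquad[B_2\cap B_3,B_1]=1.\]

Let $P=E/B_3$. Given $u,v\in P$, choose lifts $\tilde u\in B_1$ and $\tilde v\in B_2$. By the two commutation conditions, $[\tilde u,\tilde v]\in E$ does not depend on the lifts. The identities $[xx',y]=[{}^xx',{}^xy][x,y]$ and $[x,yy']=[x,y][{}^yx,{}^yy']$ then show that there is a homomorphism
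\[\varphi\colon P\otimes P\to E,\qquad\varphi(u\otimes v)=[\tilde u,\tilde v].\]
The element $\varphi(u\otimes u)$ lies in $B_1\cap B_2$ and is trivial in $P$, so it lies in $\Ss$. Thus $\lambda=\varphi\circ\psi$ is a homomorphism $\Gamma(C)\to\Ss$, where $C=P^{\ab}$.

By Waldhausen's theorem~\cite{Wald}, there is a standard basis such that the $a_j$ normally generate $N_1$ and the $b_j$ normally generate $N_2$. Let $F=\pi/N_3$, a free group of rank $g$, and let $\bar a_j,\bar b_j$ be the images of the basis elements in $F$.

An admissible $\rho$ induces a homomorphism $h\colon F\to P$. Conversely, given $h$, choose any lifts of the $h(\bar a_j)$ to $B_1/\Ss$ and of the $h(\bar b_j)$ to $B_2/\Ss$. These define a homomorphism $\pi^\circ\to E/\Ss$ that carries $N_i^\circ$ into $B_i/\Ss$ for all three values of $i$. It kills $\pd$, because $B_1\cap B_2\cap B_3=\Ss$, and so it gives an admissible $\rho$. Hence each $h$ is induced by exactly $c_0^g$ admissible homomorphisms, where
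\[c_0=|(B_1\cap B_3)/\Ss|\cdot|(B_2\cap B_3)/\Ss|.\]
For each of them,
\[\omega(\rho)=\varphi\big((h\otimes h)(\theta)\big),\qquad\text{where}\qquad\theta=\prod_j\bar a_j\otimes\bar b_j\in F\otimes F.\]

Since $\prod_j[\bar a_j,\bar b_j]=1$ in $F$, we have $\theta\in J(F)$. Since $H_2(F)=0$, the sequence~\eqref{BL} gives $\theta=\psi(t)$ for some $t\in\Gamma(F^{\ab})$. Projecting to $F^{\ab}\otimes_\Z F^{\ab}$ shows that $t$ is the symmetric tensor $\sum_j\bar a_j\otimes\bar b_j$. The intersection pairing identifies $L_3$ with the dual of $F^{\ab}$, and under this identification $t$ is the form
\[(y,y')\mapsto\sum_j\langle a_j,y\rangle\langle b_j,y'\rangle=\pm\langle y_2,y'\rangle.\]
By Theorem~\ref{known}(4), this is the intersection form of $X$, up to a sign that depends only on conventions. We absorb the sign by inverting $\lambda$ if necessary.

By naturality of $\psi$, we now have $\omega(\rho)=\lambda(\Gamma(h^{\ab})(t))$. Each homomorphism $F^{\ab}\to C$ equals $h^{\ab}$ for exactly $|[P,P]|^g$ choices of $h$. The formula follows, with $c=c_0\,|[P,P]|$.
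\end{proof}

\begin{corollary}\label{consequences}
Let $\bQ$ be any finite triple.
\begin{enumerate}
\item The element $f_\Hh$ is invertible in $\C[A]$, and so is $f_\Uu$ for every standard trisection $\Uu$ of $S^4$.
\item If $\Tt$ and $\Tt'$ are $(g,0)$--trisections of manifolds whose intersection forms are isomorphic over $\widehat\Z$, then $f_\Tt=f_{\Tt'}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{clifford}, it suffices to show that $Z(\Hh)\neq0$, that $Z(\Uu)\neq0$ when $\Uu$ has genus one, and that $Z(\Tt)=Z(\Tt')$, for every twisted triple. The claim for $\Uu$ is Lemma~\ref{stab}.

The intersection form of $S^2\times S^2$ is $\gamma(e_1+e_2)-\gamma(e_1)-\gamma(e_2)$. By Proposition~\ref{gauss},
\[Z(\Hh)=c^2\sum_{x,y\in C}\lambda\big(\gamma(x+y)-\gamma(x)-\gamma(y)\big).\]
This is a positive multiple of the sum of a bicharacter, so it is positive.

For (2), let $t$ and $t'$ be the two matrices and put $m=2|C|$. There is an integer matrix $M$, invertible modulo $m$, with $t'\equiv MtM^{T}\pmod m$. Since $m$ annihilates $\Gamma(C)$, we have $\Gamma(x)(t')=\Gamma(x\circ M)(t)$ for all $x$. The map $x\mapsto x\circ M$ is a bijection of $\Hom(\Z^g,C)$, so the two sums in Proposition~\ref{gauss} agree.
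\end{proof}

\subsection{Cancellation}\

\begin{proposition}\label{cancel}
Let $\Tt$ and $\Tt'$ be trisections with the same parameters of stably diffeomorphic oriented 4--manifolds. Then $f_\Tt=f_{\Tt'}$ for every finite triple. The same holds for 1--bridge trisections of stably diffeomorphic 2--knots and every finite marked triple, once the bridge points are suitably labelled.
\end{proposition}

\begin{proof}
For some $n$, we may regard $\Tt\#n\Hh$ and $\Tt'\#n\Hh$ as trisections of a single manifold, or of a single 2--knot. They have the same parameters. By Theorem~\ref{known}(1) or (2), they become diffeomorphic after summing with a standard trisection $\Uu$ of $S^4$. If there are bridge points, label them so that this diffeomorphism respects the labels. Lemma~\ref{mult} gives
\[f_\Tt\,f_\Hh^{\,n}\,f_\Uu=f_{\Tt'}\,f_\Hh^{\,n}\,f_\Uu,\]
and Corollary~\ref{consequences}(1) allows us to cancel.
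\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main3}]
Homeomorphic manifolds are stably diffeomorphic by Theorem~\ref{known}(3). Comparing coefficients of the identity in Proposition~\ref{cancel} gives $\hom(\bG(\Tt),\bQ)=\hom(\bG(\Tt'),\bQ)$ for every finite $\bQ$. Now apply Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spheres}]
A homotopy 4--sphere is stably diffeomorphic to $S^4$ by Wall's theorem. Its trisections satisfy $g=k_1+k_2+k_3$, so there is a standard trisection of $S^4$ with the same parameters. Apply Theorem~\ref{main1}.
\end{proof}

\subsection{The simply-connected classification}\

\begin{proof}[Proof of Theorem~\ref{main2}]
The manifolds have the same second Betti number, $b=g-k_1-k_2-k_3$.

Suppose first that the two conditions hold. After reversing the orientation of $X'$ if necessary, we may assume $\sigma(X)\equiv\sigma(X')\pmod8$. The two forms then have the same determinant, $(-1)^{(b-\sigma)/2}$. Over $\Z_p$ with $p$ odd, a unimodular form is determined by its rank and determinant. Over $\Z_2$ it is determined by its rank, determinant, parity, and oddity, and the oddity of an integral unimodular form is its signature modulo eight~\cite[Chapter 15]{CS}. Hence the two forms are isomorphic over $\widehat\Z$.

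For large $n$, each of $X\#n(S^2\times S^2)$ and $X'\#n(S^2\times S^2)$ is diffeomorphic to a connected sum of copies of $\pm\CP^2$, $S^2\times S^2$, and $\pm K3$. This follows from the classification of indefinite forms, Rokhlin's theorem, and Wall's theorem. Each of these summands has a trisection with all $k_i=0$; for $K3$ see~\cite{LCM}. So the two stabilized manifolds have $(b+2n,0)$--trisections $\Tt_0$ and $\Tt_0'$, and $f_{\Tt_0}=f_{\Tt_0'}$ by Corollary~\ref{consequences}(2).

Let $\Vv$ be the standard $(k_1+k_2+k_3;k_1,k_2,k_3)$--trisection of $S^4$. Then $\Tt\#n\Hh$ and $\Tt_0\#\Vv$ are trisections of the same manifold with the same parameters, and so are $\Tt'\#n\Hh$ and $\Tt'_0\#\Vv$. By Proposition~\ref{cancel} and Lemma~\ref{mult},
\[f_\Tt\,f_\Hh^{\,n}=f_{\Tt_0}f_\Vv=f_{\Tt_0'}f_\Vv=f_{\Tt'}\,f_\Hh^{\,n}.\]
Cancelling $f_\Hh^{\,n}$ and applying Lemma~\ref{count} shows that $\Tt$ and $\Tt'$ are profinitely equivalent.

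Conversely, suppose that they are profinitely equivalent. We may assume $g\geq1$. The equivalence induces an isomorphism $H_1(\Sigma;\Z_2)\to H_1(\Sigma';\Z_2)$, where $\Z_2$ denotes the 2--adic integers, and it carries $L_i\otimes\Z_2$ onto $L_i'\otimes\Z_2$. A surface group and its profinite completion have the same cohomology ring with finite coefficients. So this isomorphism multiplies the intersection pairing by some $u\in\Z_2^\times$. Since $\Z_2$ is flat over $\Z$, Theorem~\ref{known}(4) shows that, over $\Z_2$, the form of $X'$ is isomorphic to $u$ times the form of $X$.

In particular, the parities agree. Scaling a form by a unit does not change its characteristic vectors, and the square of a characteristic vector is congruent to the signature modulo eight. Hence $\sigma(X')\equiv u\,\sigma(X)\pmod8$. If $\sigma(X)$ is even, this gives $\sigma(X')\equiv\pm\sigma(X)\pmod 8$. If $\sigma(X)$ is odd, then so is $b$. Comparing determinants shows that one of $\pm u$ is a square in $\Z_2^\times$, so $u\equiv\pm1\pmod8$, and the same conclusion holds.
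\end{proof}

\section{Beyond stable diffeomorphism}\label{sec:beyond}

Theorem~\ref{main2} shows that profinite equivalence can be strictly coarser than stable diffeomorphism, and it proves Conjecture~\ref{conj} for simply-connected manifolds. For a general fundamental group, Lemmas~\ref{clifford} and~\ref{shrink} still apply. They reduce the problem to twisted triples in which each $B_i\cap B_j$ commutes with $B_k$. What is missing is a replacement for Proposition~\ref{gauss}. We expect that, up to a positive factor depending only on the parameters and the twisted triple, $Z(\Tt)$ is a weighted count of maps from $X$ to a space with finite homotopy groups. A formula of that kind would prove the conjecture.

The isomorphisms constructed here are automorphisms of a profinite group, and we have not shown that mapping classes approximate them.

\begin{question}
Let $\Tt$ and $\Tt'$ be trisections of homeomorphic 4--manifolds with the same parameters, and identify their central surfaces. Given a characteristic subgroup $K$ of finite index in $\pi$, is there a mapping class carrying $N_iK$ onto $N_i'K$ for all three values of $i$?
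\end{question}

A negative answer would give finite, computable information about a trisection that the counts of morphisms miss. It is also natural to ask for an extension of Theorem~\ref{main3} to generalized bridge trisections with more bridge points. Our proof does not apply directly to these, because the perturbation move of~\cite{MZ} is not in general a connected sum with a fixed diagram.

\end{document}
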